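# LIPSCHITZ MAPS ONTO RANDOM FRACTALS

Claude

*Autonomous unpublished manuscript*

We determine how large a fixed compact metric space must be in order to admit a Lipschitz map onto a random fractal of dimension $\alpha$. For Galton–Watson boundaries, fractal percolation and ranges of stable subordinators, the critical covering number is $r^{-\alpha}\log\log(1/r)$. All Lipschitz images of a space with covering numbers of smaller order are almost surely null, while one explicit space of the critical order maps onto each of these fractals. It follows that one of them is a Lipschitz image of a subset of an independent one if and only if its dimension is strictly smaller, and that its only Lipschitz surjection onto itself is the identity. The same order is critical for a space which maps onto all Ahlfors $\alpha$-regular compact spaces.

**1. Introduction.** Cooper and Pignataro [5] and Falconer and Marsh [7] found algebraic obstructions to the bi-Lipschitz equivalence of self-similar Cantor sets of equal dimension. Balka and Keleti ([2], Question 1.1) posed the one-sided problem: which compact spaces $Y$ are Lipschitz images of a subset of a given compact space $X$? They proved that $Y$ is such an image whenever its upper box dimension is less than the Hausdorff dimension of $X$. The critical case of equal dimensions has been studied for deterministic self-similar sets in [2, 8] and [15]. For a general $Y$, with $X$ the middle-third Cantor set, a sufficient condition in [2] is that the ratio of the covering numbers of $Y$ and $X$ be summable over the scales $3^{-n}$.

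For a random space, the first question is how two independent samples compare. Basu and Sly [3] proved that independent Bernoulli subsets of $\mathbb Z$ are quasi-isometric, and Li, Yu and Zheng [12] proved that this fails in a product of two trees. Miller and Tian [14] showed that independent Brownian spheres are not quasisymmetrically equivalent. In contrast, Athreya and Troscheit have announced that independent Galton–Watson trees are quasi-isometric under suitable conditions; see [12]. To our knowledge, the Lipschitz problem has remained open for Galton–Watson boundaries, fractal percolation and the Brownian zero set. Two samples have the same dimensions and the same gauge functions, so these invariants do not decide it.

We solve this problem in Corollary 1.1. More generally, Theorems 1.1 and 1.2 give the exact order of the covering numbers that an arbitrary fixed space needs in order to cover one of these fractals. Theorem 1.3 is a deterministic counterpart.

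Let $\mathcal N(X,r)$ be the least number of sets of diameter at most $r$ which cover a compact metric space $X$. For $\alpha>0$ and small $r$, put
$$h_\alpha(r):=r^{-\alpha}\log\log(1/r).$$
The symbol $\asymp$ means that a ratio stays between two positive constants.

All trees are rooted and locally finite. The root is $\varnothing$, the level of a vertex $v$ is $|v|$, and $\partial T$ is the set of infinite rays from the root of $T$. A ray $y$ has the vertex $y|n$ at level $n$, and $[v]$ is the set of rays through $v$. Given $m>1$ and $\alpha>0$, we use the metric
$$d(y,y'):=m^{-|y\wedge y'|/\alpha},\tag{1.1}$$
where $y\wedge y'$ is the last common vertex. By a *random fractal of dimension $\alpha$* we mean one of the following random compact spaces $Y$, with its natural measure $\mu$.

(I) $Y$ is the boundary of a Galton–Watson tree with the metric (1.1), and $\mu$ is the branching measure. The offspring number $\xi$ is assumed to satisfy
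$$\xi\text{ is not a.s. constant},\qquad m:=\mathbf E\xi>1,\qquad \mathbf E(\xi\log^+\xi)<\infty.\tag{1.2}$$
The choice $\alpha=\log m$ gives the usual metric.

(II) $Y\subset[0,1]^d$ is fractal percolation with base $M\ge2$ and retention probability $p\in(M^{-d},1)$, with the Euclidean metric. Here $\alpha=\log(pM^d)/\log M$, and $\mu$ is the image of the branching measure of the tree of retained cubes. The connected phase is included.

(III) $Y$ is the intersection of $[0,1]$ with the closed range of an $\alpha$-stable subordinator started at $0$, where $0<\alpha<1$, and $\mu$ is the occupation measure. For $\alpha=1/2$ this is the Brownian zero set with its local time.

THEOREM 1.1. *Let $X$ be a compact metric space such that*
$$\mathcal N(X,r)=o(h_\alpha(r))\qquad\text{as }r\to0,\tag{1.3}$$
*and let $Y$ be a random fractal of dimension $\alpha$. Then almost surely $\mu(f(E))=0$ for every compact $E\subset X$ and every Lipschitz map $f:E\to Y$.*

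THEOREM 1.2. *For each $\alpha>0$ there is a compact ultrametric space $X_\alpha$ with $\mathcal N(X_\alpha,r)\asymp h_\alpha(r)$ and the following property. If $Y$ is any random fractal of dimension $\alpha$, then almost surely on $\{Y\ne\varnothing\}$ there is a Lipschitz map of $X_\alpha$ onto $Y$.*

COROLLARY 1.1. *Let $Y$ and $Y'$ be independent random fractals of dimensions $\alpha$ and $\alpha'$. Almost surely on the event that both are nonempty, $Y'$ is a Lipschitz image of a subset of $Y$ if and only if $\alpha>\alpha'$. In particular, if $\alpha=\alpha'$, neither has a bi-Lipschitz embedding into the other.*

COROLLARY 1.2. *Let $Y$ be a random fractal. Almost surely, the only Lipschitz map from a subset of $Y$ onto $Y$ is the identity of $Y$. In particular, the identity is the only bi-Lipschitz embedding of $Y$ into itself.*

REMARK 1.1. The maps and their Lipschitz constants may depend on the whole sample. In Theorem 1.1, nothing is assumed about $X$ except (1.3).

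REMARK 1.2. A map between trees which changes graph distances by a bounded additive amount induces a bi-Lipschitz embedding of the boundaries, with the usual metric. Hence there is almost surely no such map between two independent infinite Galton–Watson trees which satisfy (1.2) with the same mean.

A compact space is *Ahlfors $\alpha$-regular* if it carries a Borel measure $\mu$ with $\mu(B(x,r))\asymp r^\alpha$, uniformly in $x$ and $0<r\le1$.

THEOREM 1.3. (i) *Every nonempty Ahlfors $\alpha$-regular compact space is a Lipschitz image of $X_\alpha$.*

(ii) *If a compact space $X$ satisfies (1.3), then there is an Ahlfors $\alpha$-regular compact ultrametric space in which every Lipschitz image of a subset of $X$ is null.*

The iterated logarithm arises as follows. Suppose that $X$ has $\psi$ times as many cells as $Y$ at each of $N$ successive scales. A Lipschitz map with a non-null image must reproduce most of the successive mass ratios around a typical point of the image, up to a negative power of $N$. The cells of $X$ can produce only $e^{O(\psi N)}$ such sequences. On the other hand, the masses of the balls around a typical point have independent increments with densities, so that $e^{cN\log N}$ sequences are needed. Thus $\psi$ must be at least of order $\log N$. Conversely, order $\log N$ pieces with masses $1/2,1/4,1/8,\ldots$ can divide a unit mass in any proportion up to an error $N^{-2}$, and these errors are summable.

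Section 2 represents the random fractals by trees and contains the probabilistic estimates. Section 3 proves two deterministic propositions, an obstruction and a construction. They are combined in Section 4.

**2. Preliminaries.** Almost surely on $\{Y\ne\varnothing\}$, a random fractal of dimension $\alpha$ has Hausdorff dimension $\alpha$ and is the support of $\mu$. See [6, 10] and Chapter III of [4]. Moreover,
$$\mathcal N(Y,r)=O(r^{-\alpha})\qquad\text{a.s.}\tag{2.1}$$
In cases (I) and (II) this follows from the convergence of the normalized generation sizes. In case (III), cut the path each time it has advanced by more than $r$ since the preceding cut. The durations of the pieces are independent copies of $r^\alpha$ times a fixed positive random variable. By Chernoff's bound and the Borel–Cantelli lemma along $r=2^{-n}$, a number $O(r^{-\alpha})$ of them exhausts any given bounded time interval.

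A *weighted tree* is a triple $(T,\lambda,m)$, where $T$ is a tree without leaves, $m>1$, and $\lambda$ is a finite Borel measure on $\partial T$ with $\lambda[v]>0$ for all $v$. We write
$$W_v:=m^{|v|}\lambda[v],\qquad W_n(y):=W_{y|n},\qquad \rho_n(y):=\log\frac{\lambda[y|n]}{\lambda[y|n+1]}.$$
A *separated coding* of a compact metric measure space $(Y,\mu)$ consists of a weighted tree, a set of *marked* vertices, and a continuous surjection $\pi:\partial T\to Y$ with $\pi_*\lambda=\mu$ such that, for some $c_0>0$,
$$d(\pi(y),\pi(y'))\ge c_0m^{-|v|/\alpha}\qquad\text{if $v$ is marked, }y\in[v],\ y'\notin[v].\tag{2.2}$$

In a *marked Galton–Watson tree*, the vertices carry independent copies of a pair $(\xi,\iota)$. Here $\xi$ is the number of children and satisfies (1.2), $\iota\in\{0,1\}$ indicates a mark, and we require $P(\xi\ge2,\iota=1)>0$. Let $W_v$ be the limit of $m^{-n}$ times the number of descendants of $v$ after $n$ generations, and put $W:=W_\varnothing$. By the Kesten–Stigum theorem, $\mathbf EW=1$, $W>0$ a.s. on survival, and the law of $W$ is absolutely continuous on $(0,\infty)$; see Section I.10 of [1]. The branching measure is given by $\lambda[v]=m^{-|v|}W_v$. On survival, we obtain a weighted tree by deleting the vertices with finite progeny.

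LEMMA 2.1. *A random fractal of type* (I) *or* (II) *has a separated coding by a marked Galton–Watson tree. A random fractal of type* (III) *is contained in an initial portion $\widetilde Y$ of the closed range which has such a coding.*

PROOF. In case (I), mark all vertices and let $\pi$ be the identity.

In case (II), regard two steps of the construction as one generation, so that $m^{-1/\alpha}=M^{-2}$. Mark a cube if none of its retained children touches its boundary. Since $M^2\ge4$ and $p<1$, a cube is marked and has at least two children with positive probability. The natural projection satisfies (2.2) with $c_0=M^{-2}$.

In case (III), normalize the subordinator $\sigma$ so that jumps larger than $r$ occur at rate $r^{-\alpha}$. Let $\tau$ be the time of the first jump larger than $1$, and let $\widetilde Y$ be the closure of $\sigma[0,\tau)$, with the occupation measure. The vertices of level $n$ are the intervals $[s,t)$ into which $[0,\tau)$ is cut by the times of the jumps larger than $2^{-n/\alpha}$. All are marked.

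An interval of exponential length with rate $2^n$, cut by an independent Poisson process of rate $2^n$, falls into a geometric number of pieces with mean $2$. Given this number, the lengths are independent and exponential with rate $2^{n+1}$. So the tree is Galton–Watson with $m=2$, and by the law of large numbers $\lambda[v]$ is the length of $v$.

The spans $[\sigma_s,\sigma_{t-}]$ of the vertices of level $n$ cover $\widetilde Y$ and are separated by gaps larger than $2^{-n/\alpha}$. Their lengths tend to zero uniformly, because $\sigma$ is the sum of its jumps. We let $\pi(y)$ be the common point of the spans along $y$. □

For a marked Galton–Watson tree, let $Q(d\omega,dy):=P(d\omega)\lambda_\omega(dy)$. This is the size-biased probability measure of [11] and [13]. Let $\iota_n$ be the mark of $y|n$, and let $V_n$ be the sum of $W_w$ over the siblings $w$ of $y|n+1$. Then
$$mW_n=W_{n+1}+V_n,\qquad \rho_n=\log(mW_n/W_{n+1}).\tag{2.3}$$
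Apart from the marks, the independence in the next lemma is Watanabe's theorem [16] that the masses of the balls around a $Q$-typical ray have independent increments. He used it in [16, 17] to study exact packing and Hausdorff measures.

LEMMA 2.2. *Under $Q$, the pairs $(\iota_n,V_n)$ are i.i.d. and $W_n=\sum_{j\ge0}m^{-j-1}V_{n+j}$. The law of $V_0$ is absolutely continuous on $(0,\infty)$, and $Q(\iota_0=1,V_0>0)>0$.*

PROOF. Let $(T',y')$ be the marked subtree rooted at $y|1$ together with the rest of the ray. Summing over the children of the root gives, for measurable $F,G\ge0$,
$$\mathbf E_Q\big[F(\iota_0,V_0)G(T',y')\big]=\frac1m\,\mathbf E\big[\xi F(\iota,W^{(1)}+\cdots+W^{(\xi-1)})\big]\,\mathbf E_Q[G(T,y)],$$
where the $W^{(i)}$ are independent copies of $W$, independent of $(\xi,\iota)$. This yields the assertions on $(\iota_0,V_0)$. By iteration, the pairs are i.i.d. and all $W_n$ have the same law. The series follows from (2.3), since $m^{-j}W_{n+j}\to0$ in probability. □

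A sequence of nonempty finite sets $\mathcal Z_N\subset\mathbb R^N$, with elements $z=(z_0,\ldots,z_{N-1})$, is called *small* if
$$\log\operatorname{Card}\mathcal Z_N=o(N\log N).$$
In a weighted tree with marks, an index $n$ is *$A$-regular* for a ray $y$ if $y|n$ and $y|n+1$ are marked and $W_n(y),W_{n+1}(y)\le A$. Let $G_N(A,\eta)$ be the set of rays $y$ for which some $z\in\mathcal Z_N$ satisfies
$$|\rho_n(y)-z_n|\le N^{-1/4}\tag{2.4}$$
for all but at most $\eta N$ of the $A$-regular indices $n<N$.

LEMMA 2.3. *For a marked Galton–Watson tree there are $A,\eta>0$ such that $Q(y\in G_N(A,\eta))\to0$ for every deterministic small sequence $(\mathcal Z_N)$.*

PROOF. Let $H\subset(0,\infty)$ be the set where the density of $V_0$ is at most $A$. Let $B_n$ be the event that $n$ is $A$-regular and $V_n\in H$. As $A\to\infty$, $Q(B_0)$ tends to $Q(\iota_0=\iota_1=1,V_0>0)>0$. Fix $A$ with $3\eta:=Q(B_0)>0$. By Lemma 2.2 and the ergodic theorem, at least $2\eta N$ of the events $B_0,\ldots,B_{N-1}$ occur with probability tending to one.

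If this happens and $y\in G_N(A,\eta)$, then for some $z\in\mathcal Z_N$ at least $\eta N$ of the events
$$B_n(z):=\{V_n\in H,\ W_n\le A,\ |\rho_n-z_n|\le N^{-1/4}\}$$
occur. The event $B_n(z)$ depends only on $(V_j)_{j\ge n}$. Given $(V_j)_{j>n}$, the value of $W_{n+1}$ is known, and by (2.3) this event confines $V_n$ to the intersection of $H$ with an interval of length at most $2mAN^{-1/4}$. Its conditional probability is therefore at most $2mA^2N^{-1/4}$. Summing over $z$ and over the sets of indices, we get for large $N$
$$Q(y\in G_N(A,\eta))\le o(1)+2^N\operatorname{Card}\mathcal Z_N\,\big(2mA^2N^{-1/4}\big)^{\eta N},\tag{2.5}$$
which tends to zero. □

For the construction of surjections we must control the vertices of small weight. A *cutset* of $u$ is a finite set of vertices in the subtree rooted at $u$ which meets each ray of $[u]$ exactly once. Given $\theta>0$, call $v$ *light* if $W_v<\theta$, and *heavy* otherwise. We use the following condition on a weighted tree.

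(C) For some $\theta>0$, each vertex has only finitely many cutsets in which at least half of the members are light.

LEMMA 2.4. *Each of the following is a Lipschitz image of the boundary, with the metric (1.1), of a weighted tree satisfying* (C):

(i) *a random fractal $Y$ of dimension $\alpha$, almost surely on $\{Y\ne\varnothing\}$;*

(ii) *a nonempty Ahlfors $\alpha$-regular compact space $Y$.*

PROOF. (i) Take $\gamma>1$. Put $\chi(v):=\gamma$ for light $v$ and $\chi(v):=1/\gamma$ for heavy $v$. Let $\Phi_j(u)$ be the sum of $\prod_{v\in\Pi}\chi(v)$ over the cutsets $\Pi$ of $u$ which lie within $j$ generations of $u$. Then
$$\Phi_0(u)=\chi(u),\qquad \Phi_{j+1}(u)=\chi(u)+\prod_{w\text{ child of }u}\Phi_j(w).\tag{2.6}$$
A cutset with at least half of its members light contributes at least $1$. So it suffices to show that $\sup_j\Phi_j(u)<\infty$ a.s. for every $u$.

In cases (I) and (II), $Y$ is a Lipschitz image of the boundary of its Galton–Watson tree. Condition on survival, and let $\varphi$ be the generating function of the number of children with infinite progeny. This number is at least $1$ and is not identically $1$, so $\varphi(1/2)<1/2$. By (2.6), the numbers $a_j:=\mathbf E\Phi_j(\varnothing)$ satisfy
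$$a_{j+1}\le a_0+\varphi(a_j)\qquad\text{whenever }a_j\le1.\tag{2.7}$$
Choose $\gamma$ large and then $\theta$ small, so that $a_0\le1/2-\varphi(1/2)$. Then $a_j\le1/2$ for all $j$. Monotone convergence and the branching property give (C).

In case (III), use the tree of half-open dyadic subintervals of $[0,1)$ visited by $\sigma$. Let $m=2^\alpha$, and let $\lambda[v]$ be the time spent in $v$. Almost surely $1\notin Y$, so the natural Lipschitz projection is onto $Y$. Recall from Chapter III of [4] that $\sigma$ crosses a fixed level $b$ by a jump from some $x<b$. Given the path before this jump, the landing point has density proportional to $(z-x)^{-1-\alpha}$ on $z>b$.

Call a law on $[0,1)$ *admissible* if it has a nonincreasing density or is the point mass at $0$. After rescaling, the entrance law of every visited dyadic interval is admissible. Let $a_j$ now be the supremum of $\mathbf E\Phi_j(\varnothing)$ over admissible laws of $\sigma_0$. By scaling and the strong Markov property, it suffices to bound $a_j$.

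Under an admissible law, $\sigma_0$ is in the left half of $[0,1)$ with probability at least $1/2$, and its conditional law in either half is admissible after rescaling. Suppose that it is in the left half, and condition on the path before it leaves that half. The right half is then visited with probability
$$1-\Big(\frac{1/2-x}{1-x}\Big)^\alpha\ge1-2^{-\alpha}=:2\kappa,$$
and with an admissible entrance law. If $a_j\le1$, the product in (2.6) therefore has expectation at most $a_j(1-\kappa(1-a_j))$. This is (2.7) with $\varphi(s)=(1-\kappa)s+\kappa s^2$.

Finally, $W_\varnothing$ is distributed as $(1-\sigma_0)^\alpha$ times an independent copy of the time needed to cross level $1$ from $0$, and $P(1-\sigma_0\le t)\le t$. Hence $P(W_\varnothing<\theta)\to0$ as $\theta\to0$, uniformly over admissible laws. We conclude as before.

(ii) We use a standard tree of nets. Assume $\operatorname{diam}Y<1$. Let level $n$ be a maximal $10^{-n}$-separated subset of $Y$, and join each of its points to a nearest point of level $n-1$. This tree has no leaves. Each ray $y$ converges to a point $\pi(y)$ within $10^{1-n}/9$ of $y|n$. With $m=10^\alpha$, the map $\pi$ is a Lipschitz surjection.

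Choose $\lambda$ with $\pi_*\lambda=\mu$. If $|v|=n$ and $d(\pi(y),v)<10^{-n}/4$, then $y|n+1$ is at distance less than $10^{-n}/2$ from $v$, so that $y|n=v$. Thus $\lambda[v]\ge\mu(B(v,10^{-n}/4))$, and no vertex is light when $\theta$ is small. □

**3. Lipschitz maps into weighted trees.** Both results of this section are deterministic. In [5] and [7], a bi-Lipschitz map between self-similar sets is studied through the ratio of the measures of corresponding pieces. The first proposition uses a quantitative form of this idea, for maps which need not be injective and a domain which has no given measure.

PROPOSITION 3.1. *Let $X$ satisfy (1.3) and let $m>1$. There is a small sequence $(\mathcal Z_N)$, depending only on $X$, $m$ and $\alpha$, with the following property. For every separated coding of a space $(Y,\mu)$ with these $m$ and $\alpha$, every compact $E\subset X$, every Lipschitz $f:E\to Y$ and all $A,\eta>0$,*
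$$\mu(f(E))\le\liminf_{N\to\infty}\lambda(G_N(A,\eta)).\tag{3.1}$$

PROOF. *Step 1: partitions of $X$.* By (1.3),
$$\Theta_N:=\sup\{r^\alpha\mathcal N(X,r):m^{-N/\alpha}/N\le r\le1\}=o(\log N).$$
Choose $L_N\to\infty$ with $1\le L_N\le N$ and $\psi:=L_N^\alpha\Theta_N=o(\log N)$. Then choose integers $s=s_N$ with $\psi=o(s)$ and $s=o(\log N)$. From now on $N$ is large. For $0\le n\le N$ put $r_n:=m^{-n/\alpha}/L_N$, so that $\mathcal N(X,r_n)\le\psi m^n$. Let $\Delta:=\lceil2m\rceil$.

We construct partitions $\mathcal P_N,\ldots,\mathcal P_0$ of $X$, with a base point $x_B$ in each cell $B$. Let $\mathcal P_N$ have at most $\psi m^N$ cells, each of diameter at most $r_N$. Given $\mathcal P_{n+1}$, sort its cells into at most $\psi m^n$ classes, so that the base points of each class form a set of diameter at most $r_n$. Split each class into groups of $\Delta$ cells and at most one smaller group. The union of a group is a cell of $\mathcal P_n$, and it inherits the base point of one member.

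Since $\operatorname{Card}\mathcal P_n\le\psi m^n+\Delta^{-1}\operatorname{Card}\mathcal P_{n+1}$, downward induction gives
$$\operatorname{Card}\mathcal P_n\le2\psi m^n,\qquad \operatorname{diam}B\le2\sum_{j=n}^Nr_j\le Cr_n\quad(B\in\mathcal P_n),\tag{3.2}$$
where $C=2/(1-m^{-1/\alpha})$. Let $\nu$ be the measure which, for each $n\le N$ and each $B\in\mathcal P_n$, places mass $m^{-n}$ at $x_B$. Then
$$\nu(X)\le2\psi(N+1)\le N^2,\qquad \nu(B)\ge m^{-n}\quad(B\in\mathcal P_n).\tag{3.3}$$

*Step 2: the sets $\mathcal Z_N$.* A *chain* is a decreasing family $(C_n)_{n\in J}$, with $J\subset\{0,\ldots,N\}$, in which each $C_n$ is a nonempty union of at most $s$ cells of $\mathcal P_n$. Associate with it the vector
$$z_n:=\log\frac{\nu(C_n)}{\nu(C_{n+1})}\quad\text{if }n,n+1\in J,\qquad z_n:=0\quad\text{otherwise}.$$
Let $\mathcal Z_N$ be the set of all these vectors.

If $n$ and $n+j$ are consecutive members of $J$, the cells of $C_{n+j}$ are chosen from at most $s\Delta^j$ cells. There are at most $(e\Delta^j)^s$ such choices. Since $\operatorname{Card}\mathcal P_0\le s$, the same bound holds for the first member of the chain, with $j=\min J$. Hence
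$$\operatorname{Card}\mathcal Z_N\le2^{N+1}e^{s(N+1)}\Delta^{sN},$$
and the sequence is small.

*Step 3: a supermartingale.* Fix the coding, $f$, $A$ and $\eta$. Take $N$ so large that $C\operatorname{Lip}(f)<c_0L_N$. For a marked vertex $v$ with $|v|\le N$, let $C(v)$ be the union of the cells of $\mathcal P_{|v|}$ which meet $f^{-1}(\pi[v])$. By (2.2) and (3.2), each such cell $B$ satisfies $f(B\cap E)\subset\pi[v]$.

If $w$ is a marked descendant of $v$, then $C(w)\subset C(v)$. If $v$ and $w$ are marked and incomparable, then $C(v)\cap C(w)=\varnothing$. Indeed, otherwise a cell of one set would lie inside a cell of the other. Some point of $E$ would then be mapped into $\pi[v]\cap\pi[w]$, which is empty by (2.2).

For any $v$ with $|v|\le N$, let $b(v)$ be the $\nu$-measure of the union of the sets $C(w)$, over all marked $w$ of level at most $N$ in the subtree rooted at $v$. Then $b(v)=\nu(C(v))$ for marked $v$, and $b(v)$ is at least the sum of $b$ over the children of $v$. Therefore
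$$R_n(y):=b(y|n)/\lambda[y|n],\qquad0\le n\le N,$$
is a nonnegative supermartingale under $\lambda/\lambda(\partial T)$. Put $\zeta_n:=R_{n+1}/R_n$, with $\zeta_n:=1$ if $R_n=0$. Then
$$S_k:=\prod_{n<k}\frac{1+\zeta_n}2$$
is a nonnegative supermartingale with $S_0=1$.

We discard two sets of rays. The first is $\{\max_{k\le N}S_k>N\}$, whose measure is at most $\lambda(\partial T)/N$. To define the second, call $n\le N$ *crowded* for $y$ if $y|n$ is marked, $W_n(y)\le A$, and $C(y|n)$ has more than $s$ cells. By disjointness and (3.2), at most $2\psi m^n/s$ vertices of level $n$ are involved, and each has measure at most $Am^{-n}$. We discard the rays with more than $\eta N/4$ crowded indices. By Markov's inequality, their measure is $O(\psi/s)=o(1)$.

*Step 4: the remaining rays.* Let $y$ be a remaining ray with $\pi(y)\in f(E)$. It suffices to show that $y\in G_N(A,\eta)$ when $N$ exceeds a bound independent of $y$. We may assume that some $n<N$ is $A$-regular. Let $k-1$ be the largest one.

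The set $C(y|k)$ is nonempty, so (3.3) gives $R_k\ge1/W_k\ge1/A$. In particular $R_0,\ldots,R_k$ are positive. From $(1+\zeta)/2=\sqrt\zeta\cosh(\frac12\log\zeta)$ we obtain
$$\prod_{n<k}\cosh\Big(\frac{\log\zeta_n}2\Big)=S_k\sqrt{R_0/R_k}\le N^2\sqrt{A/\lambda(\partial T)}.$$
Since $\log\cosh(t/2)\ge t^2/10$ for $0\le t\le1$, the number of $n<k$ with $|\log\zeta_n|>N^{-1/4}$ is $O(N^{1/2}\log N)$. This is less than $\eta N/2$ for large $N$.

The sets $C(y|n)$ for which $y|n$ is marked and which have at most $s$ cells form a chain. Let $z\in\mathcal Z_N$ be its vector. If $n$ is $A$-regular and neither $n$ nor $n+1$ is crowded, then $\log\zeta_n=\rho_n(y)-z_n$. Crowded indices exclude at most $\eta N/2$ values of $n$. So (2.4) fails for at most $\eta N$ of the $A$-regular indices. □

We now define $X_\alpha$. All dyadic intervals are half-open subintervals of $[0,1)$. Put $\ell(k):=k+2\lceil\log_2(k+2)\rceil$ for $k\ge0$. Divide each dyadic interval $[a,a+2^{-k})$ into the cells
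$$[a,a+2^{-\ell(k)})\qquad\text{and}\qquad[a+2^{-j},a+2^{-j+1}),\quad k<j\le\ell(k).\tag{3.4}$$
We call (3.4) a *ladder* and its first member the *bottom cell*. Let $\mathcal D_k$ be the resulting partition of $[0,1)$. Then $\mathcal D_{k+1}$ refines $\mathcal D_k$, and
$$\text{a dyadic interval disjoint from }2^{-k}\mathbb Z\text{ lies in one cell of }\mathcal D_k.\tag{3.5}$$
For $x\ne x'$ put $d(x,x'):=2^{-k/\alpha}$, where $k$ is the least index for which $\mathcal D_k$ separates $x$ and $x'$. Let $X_\alpha$ be the completion of $[0,1)$ in this ultrametric. Since $\operatorname{Card}\mathcal D_k\asymp2^k\log(k+2)$, it is compact and
$$\mathcal N(X_\alpha,r)\asymp h_\alpha(r).\tag{3.6}$$

PROPOSITION 3.2. *If a weighted tree satisfies* (C), *then its boundary with the metric (1.1) is a Lipschitz image of $X_\alpha$.*

PROOF. Keeping only the levels divisible by a fixed integer preserves (C) and changes the metric by a bounded factor. So we may assume $m\ge2$.

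Order the children of each vertex from left to right. A *cut* of $u$ is a pair of consecutive children of $u$. Thus $u$ has $\xi_u-1$ cuts, where $\xi_u$ is its number of children. We shall represent the vertices by subintervals of $[0,1)$, and use one ladder to realize each cut. A light vertex may contain too few ladders, so some cuts must be realized early, with ladders from elsewhere.

*Step 1: a schedule for the cuts.* We use a variant of the parking recursion on trees; compare [9]. We claim that there is a function $\Lambda:T\to\{0,1,2,\ldots\}$ with
$$\Lambda(u)=\Big(\xi_u-1+\sum_w\Lambda(w)-2\operatorname{Card}\{w:w\text{ heavy},\ \Lambda(w)=0\}\Big)^+,\tag{3.7}$$
where $w$ runs over the children of $u$, such that all components of $\{\Lambda>0\}$ are finite.

Let $\Lambda_j$ vanish at the levels $\ge j$ and satisfy (3.7) at the levels $<j$. The right side of (3.7) is nondecreasing in each $\Lambda(w)$, so $\Lambda_j\le\Lambda_{j+1}$. Suppose that $\Lambda_j(u)>0$. Let $U_j$ be the component of $u$ in $\{\Lambda_j>0\}$ within the subtree rooted at $u$. The children of members of $U_j$ which are outside $U_j$ form a cutset $\Pi$ of $u$. Summing (3.7) over $U_j$ gives
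$$0<\Lambda_j(u)=\operatorname{Card}\Pi-1-2\operatorname{Card}\{w\in\Pi:w\text{ heavy}\}.$$
By (C), only finitely many $\Pi$ are possible. So $U_j$ and $\Lambda_j(u)$ are eventually constant, and $\Lambda:=\lim_j\Lambda_j$ has the claimed properties.

Call $w\ne\varnothing$ a *donor* if it is heavy and $\Lambda(w)=0$. Each vertex $u$ collects its own cuts and $\Lambda(w)$ cuts passed up by each child $w$. It assigns as many as possible to its donor children, at most two to each, and passes up the remaining $\Lambda(u)$. This is well defined by induction within the finite components of $\{\Lambda>0\}$.

Let $t(c)$ be the level of the donor of the cut $c$. Put $t(c):=0$ for the $\Lambda(\varnothing)$ cuts left over at the root. The schedule has three properties.

(S1) A cut $c$ of $v$ has $t(c)\le|v|+1$.

(S2) A cut assigned to $w$ is a cut of a vertex in the subtree rooted at the parent of $w$.

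(S3) If $w$ is a donor, every cut $c$ of a vertex in the subtree rooted at $w$ has $t(c)>|w|$.

*Step 2: positions of the cuts.* For an integer $k_0\ge0$ put
$$k_n:=k_0+\lceil n\log_2m\rceil,\qquad\delta_n:=2^{-k_n},\qquad\varepsilon_n:=2^{-\ell(k_n)},\qquad\beta:=5\delta_0/\theta.$$
Then $k_n$ is strictly increasing, $\delta_n\le\delta_0m^{-n}$ and $\varepsilon_n\le\delta_n(n+2)^{-2}$. Put $e(c):=\delta_0$ if $t(c)=0$, and $e(c):=\varepsilon_{t(c)}$ otherwise. There are at most $m^nW_\varnothing/\theta$ heavy vertices at level $n$. Hence
$$\beta\lambda(\partial T)+\sum_ce(c)\le\delta_0\big(\Lambda(\varnothing)+7W_\varnothing/\theta\big).$$
Fix $k_0$ so that the right side is less than $1$.

Rays and cuts together are linearly ordered from left to right. For a cut $c$ put
$$a_c:=\beta\lambda\{y:y\text{ is left of }c\}+\sum_{c'\text{ left of }c}e(c'),$$
and let $x_c$ be the multiple of $e(c)$ in $[a_c,a_c+e(c))$. The map $c\mapsto x_c$ is strictly increasing, with values in $(0,1)$.

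Let $I_v:=[x_{c},x_{c'})$, where $c$ and $c'$ are the cuts immediately to the left and right of $[v]$. A missing endpoint is replaced by $0$ or $1$. Then $I_\varnothing=[0,1)$, the intervals of the children of $v$ partition $I_v$, and $|I_v|\ge\beta\lambda[v]$. A point $x_c$ is interior to $I_v$ exactly when $c$ is a cut of a vertex in the subtree rooted at $v$.

A donor $w$ of level $n$ has $|I_w|\ge5\delta_n$. So the interior of $I_w$ contains two intervals $[j\delta_n,(j+1)\delta_n)$ with $j$ odd. Give a different one of them, $J_c$, to each cut $c$ assigned to $w$. For fixed $n\ge1$, the intervals $J_c$ with $t(c)=n$ are disjoint. By (S3) and the parity of $j$,
$$J_c\text{ contains no point of }\delta_{n-1}\mathbb Z\text{ and no }x_{c'}\text{ with }t(c')\le n.\tag{3.8}$$

*Step 3: rearranging the cells.* Put $F_n:=\delta_n\mathbb Z\cup\{x_c:t(c)\le n\}$. We construct bijections $g_n$ of $[0,1)$ which translate each cell of $\mathcal D_{k_n}$ onto a dyadic interval, called a *tile*, so that the following hold.

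(a) Each $x_c$ with $t(c)\le n$ is the left endpoint of a tile.

(b) Each dyadic interval disjoint from $F_n$ lies in one tile.

(c) $g_n$ maps $\delta_n\mathbb Z\cap[0,1)$ into $F_n$.

(d) If $n\ge1$, then $g_n(x)$ and $g_{n-1}(x)$ lie in the same $I_u$ with $|u|=n-1$.

By (3.5), we can take $g_0$ to be the identity. Suppose that $g_{n-1}$ is given. Start with $g:=g_{n-1}$, whose tiles are now the images of the cells of the finer partition $\mathcal D_{k_n}$. Put $F:=F_{n-1}\cup\delta_n\mathbb Z$. We first check (b) and (c) for $g$ and $F$.

Let $x\in\delta_n\mathbb Z$ lie in $B\in\mathcal D_{k_{n-1}}$. If $|B|\ge\delta_n$, then $B$ is translated by a multiple of $\delta_n$, and $g(x)\in\delta_n\mathbb Z$. If $|B|<\delta_n$, then $x$ is the left endpoint of $B$ and an even multiple of $|B|$. By (3.4), $B$ is a bottom cell. So $x\in\delta_{n-1}\mathbb Z$ and $g(x)\in F_{n-1}$. This proves (c).

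A dyadic interval $D$ disjoint from $F$ lies in a tile of stage $n-1$. So $g^{-1}(D)$ is a dyadic interval, and it avoids $\delta_n\mathbb Z$ by (c). Now (3.5) gives (b).

By (3.8), each $J_c$ with $t(c)=n$ also lies in a tile of stage $n-1$. As it has length $\delta_n$, it is now tiled by a complete ladder.

We treat the finitely many cuts $c$ with $t(c)=n$ one at a time, adding $x_c$ to $F$ each time. If $x_c$ is already a left endpoint of a tile, we leave $g$ unchanged. Otherwise $x_c$ is interior to a tile $K$. Since $x_c\in\varepsilon_n\mathbb Z$, we have $\varepsilon_n<|K|<\delta_n$. In particular $K$ is not the image of a bottom cell. By (3.8), $K$ is disjoint from all $J_{c'}$ with $t(c')=n$.

Let $K'$ be the initial subinterval of $J_c$ of length $|K|$. It consists of a bottom tile of length $\varepsilon_n$ and of tiles of lengths $\varepsilon_n,2\varepsilon_n,\ldots,|K|/2$. The set $K\setminus[x_c,x_c+\varepsilon_n)$ is also a disjoint union of dyadic intervals of lengths $\varepsilon_n,2\varepsilon_n,\ldots,|K|/2$. Modify $g$ by moving the tile $K$ onto $K'$, the bottom tile of $K'$ onto $[x_c,x_c+\varepsilon_n)$, and the other tiles of $K'$ onto these intervals.

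Now $x_c$ is a left endpoint, and no endpoint outside $J_c$ has been lost. By (3.8), all cuts treated earlier remain endpoints. The other intervals $J_{c'}$ are untouched. Property (b) persists, because every dyadic subinterval of $K$ which avoids $x_c$ lies in a new tile. Property (c) persists, because the only bottom tile that moved now begins at $x_c$.

Finally, let $u$ be the parent of the donor of $c$, so that $|u|=n-1$. By (S2), $x_c$ is interior to $I_u$. By (S1) and (a), $I_u$ is a union of tiles. So $K$ and $K'$ both lie in $I_u$, and the modification respects (d). After all cuts with $t(c)=n$ are treated, we have $F=F_n$, and we put $g_n:=g$.

*Step 4: the map.* For $x\in[0,1)$, let $v_n$ be the vertex of level $n$ with $g_n(x)\in I_{v_n}$. By (d), these vertices form a ray $f(x)$. Since each $g_n$ is onto, $f$ has dense image.

By (S1) and (a), $v_n$ depends only on the cell of $\mathcal D_{k_n}$ containing $x$. So if $|f(x)\wedge f(x')|=n$, then $\mathcal D_{k_{n+1}}$ separates $x$ and $x'$, and
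$$d(x,x')\ge\delta_{n+1}^{1/\alpha}\ge\Big(\frac{\delta_0}{2m}\Big)^{1/\alpha}d(f(x),f(x')).$$
Thus $f$ extends to a Lipschitz map on $X_\alpha$. Its image is compact and dense, and so equals $\partial T$. □

**4. Proof of the main results.**

PROOF OF THEOREM 1.1. Take the coding of Lemma 2.1. In case (III) we prove the stronger assertion with $\widetilde Y$ in place of $Y$. The sequence $(\mathcal Z_N)$ of Proposition 3.1 is deterministic. With $A$ and $\eta$ from Lemma 2.3, Fatou's lemma gives
$$\mathbf E\Big[\liminf_{N\to\infty}\lambda(G_N(A,\eta))\Big]\le\lim_{N\to\infty}Q(y\in G_N(A,\eta))=0.$$
So the right side of (3.1) vanishes almost surely. It does not depend on $E$ or $f$, which proves the theorem. □

PROOF OF THEOREM 1.2. Combine (3.6), Lemma 2.4(i) and Proposition 3.2. □

In the two corollaries we apply Theorem 1.1 to a random $X$ independent of the target. Fubini's theorem permits this, because the event in question is measurable. Indeed, all our spaces are compact subsets of fixed Polish spaces, and a Hausdorff limit of graphs of $L$-Lipschitz maps is such a graph. Hence the supremum of $\mu(f(E))$ over $L$-Lipschitz maps is upper semicontinuous in $(X,Y,\mu)$, for the Hausdorff and weak topologies. We also use the fact that a Lipschitz map into a compact space extends to the closure of its domain.

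PROOF OF COROLLARY 1.1. Suppose that $\alpha\le\alpha'$. By (2.1), $\mathcal N(Y,r)=o(h_{\alpha'}(r))$. By Theorem 1.1, every Lipschitz image in $Y'$ of a subset of $Y$ is null, whereas $Y'$ has positive measure.

Suppose that $\alpha>\alpha'$. By (2.1), the Hausdorff dimension of $Y$ exceeds the upper box dimension of $Y'$. The theorem of Balka and Keleti [2] recalled in Section 1 gives a Lipschitz map from a compact subset of $Y$ onto $Y'$.

The last assertion follows by considering the inverse of an embedding. □

PROOF OF COROLLARY 1.2. Use the coding of Lemma 2.1, before the vertices with finite progeny are deleted. Let $u\ne v$ be vertices of level $n$. Given the tree up to level $n$, the set $\pi[u]$ and the set $\pi[v]$ with the measure $\pi_*(\lambda|_{[v]})$ are, up to isometry and scaling, independent copies of the coded fractal. By (2.1), whose proof also covers $\widetilde Y$, and by the proof of Theorem 1.1, the following holds almost surely for all such pairs $u,v$. For every compact $E\subset Y$ and every Lipschitz $f:E\to Y$,
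$$\lambda\{y\in[v]:\pi(y)\in f(E\cap\pi[u])\}=0.\tag{4.1}$$

Let $f$ map a subset of $Y$ onto $Y$, and extend it to the closure $E$ of its domain. If $\pi(y)\in Y$ is not a fixed point of $f$, then $\pi(y)=f(\pi(y'))$ for some $y'\ne y$. So $y$ belongs to one of the countably many sets in (4.1). Thus the fixed points of $f$ form a closed set of full $\mu$-measure. Since $\mu$ has support $Y$, the map is the identity. For a bi-Lipschitz embedding, apply this to its inverse. □

PROOF OF THEOREM 1.3. Assertion (i) follows from Lemma 2.4(ii) and Proposition 3.2.

For (ii) we construct a random weighted tree with $m=3$ and $W_\varnothing=1$. Let the $U_v$ be independent and uniform on $[1,2]$. A vertex $v$ with $W_v\in[1,2]$ has a first child of weight $U_v$. It has $\lfloor3W_v-U_v\rfloor\ge1$ further children, which share the weight $3W_v-U_v$ equally. All weights lie in $[1,2]$, and $\lambda[v]:=3^{-|v|}W_v$ defines a probability measure. So $\partial T$ with the metric (1.1) is Ahlfors $\alpha$-regular. Mark all vertices and take $A=2$, so that every index is $A$-regular.

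Define $Q$ as before, and take $(\mathcal Z_N)$ from Proposition 3.1. Under $Q$, given $y|n$ and the variables $U$ at its strict ancestors, $U_{y|n}$ is uniform. The ray then moves to the first child with probability $U_{y|n}/(3W_n)\ge1/6$. Hence, with probability tending to one, it does so in at least $N/8$ of the first $N$ steps.

At such a step $\rho_n=\log(3W_n/U_{y|n})$. For fixed $z$, the conditional probability that step $n$ goes to the first child and satisfies (2.4) is therefore at most $4N^{-1/4}$. As in (2.5),
$$Q(y\in G_N(2,1/16))\le o(1)+2^N\operatorname{Card}\mathcal Z_N\,(4N^{-1/4})^{N/16}\to0.$$
By Fatou's lemma and (3.1), almost every realization has the required property. □

CONCLUDING REMARKS. Theorem 1.1 also excludes maps which are slightly worse than Lipschitz. Let $\omega$ be a fixed continuous, concave, strictly increasing function with $\omega(0)=0$ and
$$r\le\omega(r)=o\big(r(\log\log(1/r))^{1/\alpha}\big)\qquad\text{as }r\to0.$$
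By (2.1), a random fractal of dimension $\alpha$ with the metric $\omega\circ d$ still satisfies (1.3). So almost surely no map with modulus of continuity $O(\omega)$ sends it onto a nonempty independent copy. Theorem 1.2 shows that the iterated logarithm is sharp when the domain may be chosen. It does not give the best modulus when the domain is itself a sample.

PROBLEM. What is the best modulus of continuity of a surjection between two independent copies of a Galton–Watson boundary, or of the Brownian zero set?
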